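# Sharp Maximin Share Bounds for Chores Beyond Additive Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zhou showed that, for m chores with subadditive costs, the worst-case approximation ratio for the maximin share (MMS) lies between log m / log log m and ⌈log m⌉. We close this gap, including the leading constant, for every number n of agents. The optimal ratio is κ up to an additive O(log(2+κ)), where κ = n(1 − (n/m)^{1/n}). We also improve their results for structured costs. For bin packing and identical-machine scheduling, a 1-out-of-(n − O(log² n)) MMS allocation always exists. The previous bound was ⌊n/2⌋, and it was n − Õ(n^{2/3}) even for additive costs. Finally, for bin packing, MMS + O(log MMS) bins per agent suffice.

## 1. Introduction

There are n ≥ 2 agents and a set M of m ≥ 2 indivisible chores. Agent i has a monotone subadditive cost function v_i with v_i(∅) = 0. Define

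$$\mathrm{MMS}_i^d=\min_{(X_1,\dots,X_d)}\ \max_j v_i(X_j),$$

where the minimum is over partitions of M into d possibly empty bundles. An allocation (A_1, …, A_n) is a partition of M. It is *α-MMS* if v_i(A_i) ≤ α·MMS_i^n for all i. It is *1-out-of-d MMS* if v_i(A_i) ≤ MMS_i^d for all i. We write log for log₂.

Two structured classes were introduced in [1]. In both, each agent assigns her own size to each chore.

- A *bin packing* cost is the least number of the agent's identical bins that hold the bundle.
- A *job scheduling* cost is the least makespan of the bundle on the agent's machines, which may have different speeds. One machine per agent gives additive costs.

Let ρ(n,m) be the least α such that every subadditive instance with n agents and at most m chores has an α-MMS allocation. Always 1 ≤ ρ ≤ n, and ρ = 1 when m ≤ n.

### Previous results

**Subadditive costs.** Li, Wang and Zhou [1] proved ρ(n,m) ≤ min{n, ⌈log m⌉}. They also proved ρ(n,nⁿ) = n, which gives the lower bound log m / log log m. The same instance has no 1-out-of-d MMS allocation for any d ≥ 2. In September 2026, Li, Lin, Miao and Wu [2] still quoted these orders of magnitude as the best known. Their online algorithm gives the upper bound min{n, ⌈ln m⌉ + 1}.

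**Ordinal guarantees.** For bin packing and job scheduling, [1] guarantees d = ⌊n/2⌋. For additive costs, the guarantee has risen from ⌊3n/4⌋ [3] to ⌊9n/11⌋ [4], and recently to n − Õ(n^{2/3}) by Lin, Wu and Zhou [5].

**Number of bins.** Write μ_i = MMS_i^n. For bin packing, [1] guarantees (3/2)μ_i + 1 bins and suspects that the factor 3/2 can be replaced by 1. Li, Sun, Wang and Zhou [6] obtained (4/3)μ_i + 4/3.

### New results

For m > n, put

$$\ell=\ln(m/n),\qquad \kappa=n\bigl(1-(n/m)^{1/n}\bigr)=n(1-e^{-\ell/n}).$$

**Theorem 1.** For all m > n ≥ 2,

$$\rho(n,m)\le\lceil\kappa\rceil+1 .$$

If κ ≥ 1, then

$$\rho(n,m)>\kappa-\ln\bigl(2\kappa\ln(14\kappa)\bigr).$$

The lower bound holds even for rank functions of partition matroids, which are submodular.

Thus ρ(n,m) = (1+o(1))κ whenever n → ∞ and m/n → ∞, at any relative rate. The theorem and its proof have the following consequences.

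**Corollary 2.**

(a) Uniformly for m > n ≥ 2, we have ρ(n,m) = Θ(min{n, 1 + ln(m/n)}).

(b) As m → ∞,

$$\ln m-3\ln\ln m-\ln\ln\ln m-O(1)\ \le\ \max_n\rho(n,m)\ \le\ \ln m-2\ln\ln m+O(1).$$

(c) If m ≥ (3 ln n)ⁿ and z = n·m^{−1/n}, then ρ(n,m) is either n − ⌈z⌉ or n − ⌈z⌉ + 1.

(d) Let D(n,m) be the largest d ≤ n such that every subadditive instance with n agents and at most m chores has a 1-out-of-d MMS allocation. If ℓ exceeds an absolute constant, then

$$\left\lfloor \frac{n}{\ell+2\ln \ell}\right\rfloor\le D(n,m)\le\left\lceil \frac{n}{\ell-\ln \ell}\right\rceil .$$

For the structured classes we prove two further theorems.

**Theorem 3.** There is an absolute constant C such that a 1-out-of-d MMS allocation exists in each of the following cases.

(a) Each agent has an additive cost, a bin packing cost, or a scheduling cost with identical machines, and 1 ≤ d ≤ n − C log² n.

(b) The agents have scheduling costs with arbitrary machine speeds, and 1 ≤ d ≤ n − C log² m.

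Neither bound depends on the number of bins or machines, and (a) does not depend on m.

**Theorem 4.** There are absolute constants C₁, c > 0 such that every bin packing instance has

(a) an allocation in which every agent i uses at most μ_i + C₁ log(2+μ_i) bins;

(b) an allocation in which every agent with μ_i ≤ cn/log² n uses at most μ_i + 1 bins.

### Methods and credit

Theorem 1 rests on an exact reformulation as a hitting problem for boxes in [d]ⁿ. The coordinate costs and the greedy rule come from [1]. Random partitions are a classical source of set cover lower bounds; see Feige [7]. We make the estimates uniform in n by treating the last greedy steps separately and by letting groups of agents share a partition.

Theorem 3 uses iterated rounding in the style of Karmarkar and Karp [8]. Rounding with prefix checkpoints was applied to MMS for goods by Feige and Grinberg, as described and adapted in [9]. Reserving some agents to absorb errors appears in [5], where the reserved agents are arbitrary. We choose a separate reserve for each size scale, consisting of the agents whose sizes reach that scale earliest. This makes O(log n) reserved agents per scale sufficient.

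The only nonelementary result we quote is the Hoberg–Rothvoss theorem [10], stated in Section 3.2.

## 2. Subadditive costs

### 2.1 An equivalent hitting problem

Fix integers 1 ≤ k < d ≤ n. A *box* is a set ∏_{i=1}^n ([d] ∖ K_i), where each K_i ⊆ [d] has size k. Let h(n,d,k) be the least size of a subset of [d]ⁿ that meets every box. For k = 1, such subsets are the skirting sets of [11].

**Lemma 5.**

(a) If m < h(n,d,k), then every subadditive instance with n agents and at most m chores has an allocation with v_i(A_i) ≤ k·MMS_i^d for all i.

(b) If m ≥ h(n,d,k), then there is an instance with at most m chores and partition matroid rank costs in which MMS_i^d = 1 for all i, and every allocation gives some agent cost at least k+1.

*Proof.* (a) Fix an optimal d-partition for each agent. Map each chore to the point x ∈ [d]ⁿ in which x_i is the index of agent i's bundle containing it. These points miss some box. So every chore has x_i ∈ K_i for some i, and we give it to such an agent. Then A_i lies in a union of k of agent i's bundles. Monotonicity and subadditivity give the bound.

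(b) Let the chores be the points of a minimum hitting set P. Put v_i(S) = |{x_i : x ∈ S}|, which is the rank function of a partition matroid. Partitioning by the i-th coordinate shows that MMS_i^d = 1.

Suppose an allocation has all costs at most k. Choose k-sets K_i ⊇ {x_i : x ∈ A_i}. Then P misses the corresponding box, a contradiction. ∎

In particular, ρ(n,m) is an integer, and for 1 ≤ k < n,

$$\rho(n,m)\le k\iff m<h(n,n,k).\tag{1}$$

### 2.2 The size of a hitting set

**Lemma 6.** Put p = k/d, λ = np, E = (1−p)^{−n} and j = ⌊d/k⌋. Then h = h(n,d,k) satisfies

$$(1+1/j)^{-j}(d-k)E\ <\ h\ \le\ 2nkE\ln(14\lambda)\tag{2}$$

and

$$E\le h\le ndE.\tag{3}$$

*Proof.* Note that λ ≥ 1, E ≥ e^λ and 1 ≤ j ≤ n.

*Lower bounds.* Given P ⊆ [d]ⁿ, process the coordinates in order. At coordinate i, let K_i consist of the k most frequent values among the remaining points, and delete the points with these values. Each step leaves at most a fraction 1−p of the points. Each step also deletes at least k points, or all remaining points. If no point survives, then P misses a box.

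If |P| < E, no point survives. Hence h ≥ E.

If |P| ≤ jk(1−p)^{−(n−j)}, then at most jk points survive the first n−j steps, and the last j steps delete them. Hence

$$h>jk(1-p)^jE=(d-k)E\cdot jp(1-p)^{j-1}.$$

The function x ↦ jx(1−x)^{j−1} is nondecreasing on [0,1/j], and 1/(j+1) < p ≤ 1/j. Its value at 1/(j+1) is (1+1/j)^{−j}. This proves the lower bound in (2).

*Upper bound in (3).* A uniformly random point lies in a given box with probability 1/E. There are fewer than 2^{nd} boxes. By the union bound, ⌈ndE ln 2⌉ independent points meet every box with positive probability. This number is at most ndE, because ndE ≥ 4.

*Upper bound in (2).* Let b = max{1, ⌊n/(2λ²)⌋}, so that b ≥ n/(4λ²). Split the coordinates into t = ⌈n/b⌉ ≤ 5λ² groups, of sizes b_1, …, b_t ≤ b. Generate a random point by giving all coordinates of a group one common uniform value, independently across groups.

Fix a box, and let U_g be the union of the sets K_i over group g. The random point lies in the box with probability

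$$\prod_g\bigl(1-|U_g|/d\bigr)\ge\prod_g(1-b_gp).$$

If b = 1, the right side is 1/E. If b > 1, then bp ≤ 1/(2λ) ≤ 1/2. Using ln(1−x) ≥ −x−x² on [0,1/2], the right side is then at least

$$\exp(-\lambda-\lambda bp)\ge e^{-\lambda-1/2}.$$

In both cases the probability is at least 1/(√e·E).

For points of this form, membership in the box depends only on (U_1, …, U_t). This tuple is a subset of [t]×[d] of size at most nk. Since bp ≤ 1, we have nk ≤ td. So the number of possible tuples is at most

$$\left(\frac{e\,td}{nk}\right)^{nk}=\left(\frac{e\,t}{\lambda}\right)^{nk}\le(5e\lambda)^{nk}<(14\lambda)^{nk}.$$

Put X = nkE ln(14λ) and draw ⌈√e·X⌉ independent points. For each tuple, the probability that all of them miss the associated box is at most (14λ)^{−nk}. Hence some outcome meets every box. Finally, X ≥ 3 gives ⌈√e·X⌉ ≤ 2X. ∎

### 2.3 Proof of Theorem 1

Take d = n, so that λ = k. By the definition of κ,

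$$m=n(1-\kappa/n)^{-n}.$$

*Upper bound.* Let k = ⌈κ⌉ + 1 ≥ 2. We may assume k < n. Put s = n−k, so that E = (n/s)ⁿ. Since k(s+1) − n = (k−1)s > 0, we have j = ⌊n/k⌋ ≤ s.

The function (1+1/x)^x is increasing. Together with Bernoulli's inequality, this gives

$$(1+1/s)^n=(1+1/s)^s(1+1/s)^k\ge(1+1/j)^j\cdot\frac ns .$$

As κ ≤ k−1, the lower bound in (2) yields

$$m\le n\left(\frac n{s+1}\right)^n=nE(1+1/s)^{-n}\le(1+1/j)^{-j}sE<h(n,n,k).$$

By (1), ρ(n,m) ≤ k.

*Lower bound.* Let δ = ln(2κ ln(14κ)) > 0 and k = ⌊κ−δ⌋. If k < 1, the claim follows from ρ ≥ 1. Otherwise 1 ≤ k < κ < n.

The function x ↦ −n ln(1−x/n) has derivative at least 1 on [0,n). Hence, with E = (1−k/n)^{−n},

$$m\ge nEe^{\kappa-k}\ge 2n\kappa E\ln(14\kappa)\ge h(n,n,k).$$

Lemma 5(b) gives ρ(n,m) ≥ k+1 > κ−δ. ∎

### 2.4 Proof of Corollary 2

**(a)** We have (1−1/e)·min{n,ℓ} ≤ κ ≤ min{n,ℓ}. Combine this with Theorem 1 and ρ ≥ 1.

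**(b)** Put L = ln m. For n = ⌈L²⌉,

$$L\ge\kappa\ge\ell-\ell^2/(2n)\ge L-2\ln L-O(1).$$

Theorem 1 then gives the lower bound.

For the upper bound it suffices to show κ ≤ L − 2 ln L + O(1) for all n < m. If n ≥ L², this follows from κ ≤ ℓ. If n < ℓ, then κ ≤ (1−1/e)ℓ ≤ (1−1/e)L.

In the remaining case, ℓ ≤ n < L², so ℓ ≥ L/2 for large m. Put u = L²/n. Since 1−e^{−x} ≤ x−x²/3 on [0,1],

$$\kappa\le L-\ln n-\frac{L^2}{12n}=L-2\ln L+\left(\ln u-\frac u{12}\right).$$

The last term is bounded above by a constant.

**(c)** We have m = (n/z)ⁿ and 0 < z < n.

Let s = ⌈z⌉−1. If s ≥ 1, then (3) gives h(n,n,n−s) ≥ (n/s)ⁿ > m, so ρ ≤ n−s. This bound is trivial if s = 0.

Now let s′ = ⌈z⌉+1. Since e^x−1 ≤ 3x/2 on [0,2/e],

$$z(n^{2/n}-1)\le \frac{3z\ln n}{n}\le1.$$

So s′ ≥ z·n^{2/n}. If s′ < n, then (3) gives h(n,n,n−s′) ≤ n²(n/s′)ⁿ ≤ m, so ρ ≥ n−s′+1. This bound is trivial if s′ ≥ n.

**(d)** Apply Lemmas 5 and 6 with k = 1 and λ = n/d. The value d = 1 is always achievable.

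If 2 ≤ d ≤ n/(ℓ+2 ln ℓ), then for large ℓ,

$$h>\frac{(d-1)E}{e}\ge\frac{ne^\lambda}{2e\lambda}\ge\frac{m\ell}{4e}\ge m.$$

If d ≤ n and d−1 ≥ n/(ℓ−ln ℓ), then λ ≤ ℓ and E ≤ e^{n/(d−1)} ≤ e^ℓ/ℓ. Hence, for large ℓ,

$$h\le \frac{2m\ln(14\ell)}{\ell}\le m.\qquad∎$$

## 3. Bin packing and job scheduling

### 3.1 Bins and slots

Fix d. If MMS_i^d = 0 for some i, then v_i(M) = 0 and agent i can take everything. Otherwise give each agent a finite set of bins as follows.

- A bin packing agent receives MMS_i^d of her bins.
- A scheduling agent receives one bin per machine, with capacity equal to the machine's speed times MMS_i^d. This includes additive agents.

A bundle that fits in agent i's bins costs her at most MMS_i^d. Moreover, all of M fits in d copies of her bins.

Rescale each agent's sizes and capacities so that her largest bin has capacity 1. Let

$$1\ge s_i(1)\ge\dots\ge s_i(m)\ge0$$

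be her sorted chore sizes. We call the indices *ranks*, and write s_i(S) = Σ_{r∈S} s_i(r).

A *slot of rank r* in a bin of agent i occupies space s_i(r). A *plan* places slots in the agents' bins without exceeding any capacity. Ranks may repeat. The next lemma is the ordering reduction of Bouveret and Lemaître [12].

**Lemma 7.** Suppose that, for every j ∈ [m], a plan has at least j slots of rank at most j. Then the chores can be allocated so that every agent's bundle fits in her bins.

*Proof.* Sort the slots by rank, r_1 ≤ r_2 ≤ ⋯. Then r_j ≤ j for j ≤ m. For j = m, m−1, …, 1, let the owner i of the j-th slot fill it with her smallest remaining chore. At that moment j chores remain, so the chosen chore has size at most s_i(j) ≤ s_i(r_j). ∎

### 3.2 Taking every q-th rank

In the configuration (Gilmore–Gomory) LP for bin packing, a pattern is any multiset of item sizes that fits in one bin. The LP minimizes the total weight of a nonnegative combination of patterns that covers all items. We use the following theorem.

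**Theorem (Hoberg and Rothvoss [10]).** A bin packing instance whose configuration LP has value x can be packed into x + O(log(2+x)) bins.

**Lemma 8.** There is an absolute constant C₁ with the following property. Suppose that sizes s(1) ≥ ⋯ ≥ s(m) fit in N unit bins, and let 1 ≤ r ≤ q be integers. Then the items of ranks r, r+q, r+2q, … fit in at most N/q + C₁ log(2+N/q) bins.

*Proof.* Let Y = {r+q, r+2q, …} ∩ [m]. The blocks {a−q+1, …, a} for a ∈ Y are disjoint. Each consists of q items at least as large as item a. So q copies of Y fit in N bins.

Giving each of these N patterns weight 1/q shows that the LP value of Y is at most N/q. Apply the quoted theorem, and use one more bin for rank r and any items of size zero. ∎

### 3.3 A rounding lemma

For a ∈ ℝ^H, write a[j] = a(1) + ⋯ + a(j), with a[0] = 0.

**Lemma 9.** Let H ≥ 2, T = ⌈log H⌉ and Δ = 10T+14. Let (O_b) be finitely many disjoint finite sets of *options*. Each option o has a vector a_o ∈ ℝ^H with nonnegative entries and a_o[H] ≤ 1, a real profit y_o, and a weight x_o ≥ 0. Suppose that the weights in each O_b sum to 1.

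Then one can choose an option o(b) ∈ O_b for each b such that

$$\sum_b y_{o(b)}\ge\sum_o x_oy_o$$

and

$$\Bigl|\sum_b a_{o(b)}[j]-\sum_o x_oa_o[j]\Bigr|\le\Delta\qquad\text{for all } j\in[H].$$

*Proof.* We modify x in steps until it is integral. At the start of a step, let F = {o : 0 < x_o < 1} and f = |F|. The step uses a set J ⊆ [H] with |J| ≤ f/4, specified below.

Freeze the variables outside F. Let the variables in F range over [0,1], subject to preserving the total weight of each O_b and the sum Σ_o x_o a_o[j] for each j ∈ J. This defines a polytope containing the current point. Move to a vertex that maximizes the total profit. The profit does not decrease.

Every O_b that meets F contains at least two members of F. So the polytope is cut from [0,1]^F by at most f/2 + |J| ≤ 3f/4 equations. A vertex therefore has at most 3f/4 fractional coordinates.

While f ≥ 4H, take J = [H]. These steps change none of the prefix sums.

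When f < 4H, put u(j) = Σ_{o∈F} a_o[j]. This function is nondecreasing, and u(H) ≤ f. For each integer g with 0 ≤ g ≤ u(H)/4, let j_g be the least j ≥ 0 with u(j) ≥ 4g. Thus j_0 = 0. Take J = {j_g : g ≥ 1}, which has at most f/4 elements.

Consider any j, and let g = ⌊u(j)/4⌋. Then j_g ≤ j and u(j) − u(j_g) < 4. The prefix sum at j_g is preserved, and each variable changes by at most 1. So the prefix sum at j changes by less than 4.

A step takes place only if f ≥ 2. Hence there are at most 1 + log_{4/3}(2H) steps with f < 4H. The total error is at most 4 + 4 log_{4/3}(2H) ≤ 14 + 10 log H ≤ Δ. ∎

### 3.4 Proof of Theorem 3

We prove both cases together. In case (a), all bins have capacity 1 after rescaling.

Put q = d+1 and Q = ⌈4C₁²⌉·q². Define

$$H=\min\{m,\ q^2Q\}\ \text{ in case (a)},\qquad H=m\ \text{ in case (b)}.$$

Call [H] the *head* and Z = {H+1, …, m} the *tail*. Take T and Δ from Lemma 9, and put R = 4Δ. We construct a plan satisfying Lemma 7 under the assumption

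$$n\ge q+R(T+1)+1.\tag{4}$$

We have T = O(log n) in case (a) and T = O(log m) in case (b). So (4) follows from the hypothesis of the theorem when C is large enough.

**Step 1: choose the agents.** Let τ_i(t) be the least rank r with s_i(r) ≤ 2^{−t}, or ∞ if there is none.

For t = 0, 1, …, T in turn, form *reserve t* from the R agents with the smallest τ_i(t) among those not yet chosen. From the remaining agents, choose one *tail agent* and q *main agents*. Any other agents receive nothing.

Every member i′ of reserve t and every main agent i satisfy τ_{i′}(t) ≤ τ_i(t). Therefore:

(∗) If s_i(r) ≤ 2^{−t} for some main agent i, then s_{i′}(r) ≤ 2^{−t} for every i′ in reserve t.

**Step 2: main agents with many bins.** In case (a), call a main agent *large* if she has more than Q bins. All other main agents, including all main agents in case (b), are *small*.

Give each large agent the slots of ranks 1, 1+q, 1+2q, … in [m]. Suppose she has β > Q bins. Lemma 8 with N = dβ shows that these slots need at most

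$$\beta-\beta/q+C_1\log(2+\beta)\le\beta$$

bins. The inequality holds because β/q ≥ 2C₁√β ≥ C₁ log(2+β). So each large agent supplies at least j/q slots of rank at most j.

Let θ be the number of small agents divided by q. The large agents together supply at least (1−θ)j slots of rank at most j. It remains to obtain θj such slots from the other agents. We may assume θ > 0.

**Step 3: put common weights on the head.** For r ∈ [H], let φ(r) be the minimum of s_i(r) over the main agents. Define

$$I_t=\{r\in[H]:2^{-t-1}<\varphi(r)\le2^{-t}\}\quad(0\le t<T),$$

$$I_T=\{r\in[H]:\varphi(r)\le2^{-T}\}.$$

Since φ is nonincreasing, I_0, …, I_T, Z are consecutive intervals that partition [m]. Some may be empty.

Set w(r) = 2^{−t−1} for r ∈ I_t with t < T, and w(r) = 0 on I_T. Then w(r) ≤ s_i(r) for every main agent i and every r ∈ [H].

**Step 4: round.** For each small agent i, fix a packing of the ranks [m] into q copies of her bins. For each of her bins b, the options in O_b are the contents S of its q copies. We treat these as q distinct options, each of weight 1/q.

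The vector of option S is defined by a_S(r) = w(r) for r ∈ S∩[H], and a_S(r) = 0 otherwise. Then a_S[H] ≤ s_i(S) ≤ 1.

If s_i(Z) > 0, the profit of S is y_S = s_i(S∩Z)/s_i(Z). If s_i(Z) = 0, give her options arbitrary nonnegative profits that sum to 1. In both cases, the profits of all of agent i's options sum to 1, and

$$y_S\,s_i(Z)=s_i(S\cap Z).\tag{5}$$

Each rank lies in exactly one option of each small agent. So the weighted sum of all vectors is θw, and the weighted total profit is θ.

Apply Lemma 9, and let S_b be the option chosen for bin b. Write y = y_{S_b} ∈ [0,1]. Place the following slots in bin b:

- one slot of each rank in S_b ∩ [H];
- one slot of each rank H+u ∈ Z for which ⌊yu⌋ > ⌊y(u−1)⌋.

The bin has exactly ⌊yu⌋ slots among the first u tail ranks.

To check its capacity, let i be its owner and put s_i(m+1) = 0. By summation by parts and (5), its tail slots have total size

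$$\sum_{u=1}^{m-H}\lfloor yu\rfloor\bigl(s_i(H+u)-s_i(H+u+1)\bigr)\le y\,s_i(Z)=s_i(S_b\cap Z).$$

Its total load is therefore at most s_i(S_b), which is within its capacity.

**Step 5: add the reserved slots.** If I_t is nonempty, each agent in reserve t places 2^t slots of rank min I_t in her largest bin. They fit by (∗).

If Z is nonempty, we are in case (a) and H = q²Q. Consider a packing of all ranks into q copies of the tail agent's bins. One copy contains at least H/q = qQ head ranks. Each of them is at least as large as rank H+1. So she can hold qQ slots of rank H+1, and we give her these slots.

**Step 6: count.** We claim that for every nonempty initial segment I of any of the intervals I_0, …, I_T, Z, Steps 4 and 5 provide at least θ|I| slots with rank in I.

- *I ⊆ I_t with t < T.* The interval I is a difference of two prefixes. By Lemma 9, the slots from Step 4 with rank in I have total w-weight at least θ|I|·2^{−t−1} − 2Δ. So their number is at least θ|I| − 4Δ·2^t. Reserve t adds R·2^t = 4Δ·2^t slots.

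- *I ⊆ I_T.* Reserve T alone provides R·2^T ≥ H ≥ θ|I| slots.

- *I ⊆ Z.* The small agents have at most qQ bins in total, and Σ_b y_{S_b} ≥ θ. So they provide Σ_b ⌊y_{S_b}|I|⌋ ≥ θ|I| − qQ slots. The tail agent adds qQ slots.

This proves the claim. Every prefix [j] is a disjoint union of such initial segments, so it receives at least θj slots from Steps 4 and 5. Together with Step 2, the plan has at least j slots of rank at most j. Lemma 7 completes the proof. ∎

### 3.5 Proof of Theorem 4

We may assume μ_i ≥ 1 for all i, since an agent with μ_i = 0 can take everything. Agent i can pack all chores into nμ_i bins.

**(a)** Give agent i the slots of ranks i, i+n, i+2n, … in [m]. By Lemma 8 with q = n and N = nμ_i, they fit in at most μ_i + C₁ log(2+μ_i) bins. Every rank occurs exactly once among the slots, so Lemma 7 applies.

**(b)** Put G = ⌈C log² n⌉ and d = n−G. Choose c small enough that 1 ≤ μ ≤ cn/log² n implies (μ+1)G ≤ n. If no agent satisfies μ_i ≤ cn/log² n, there is nothing to prove. Otherwise d ≥ 1, and Theorem 3(a) gives a 1-out-of-d MMS allocation.

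For each agent with μ_i ≤ cn/log² n, the inequality (μ_i+1)G ≤ n is equivalent to nμ_i ≤ d(μ_i+1). So her nμ_i bins can be divided into d groups of at most μ_i+1 bins each. Hence MMS_i^d ≤ μ_i+1. ∎

## 4. What remains open

Theorem 1 leaves an additive gap of (1+o(1)) ln κ in general. Theorem 3(b) improves on ⌊n/2⌋ only when log m is at most a small constant times √n, and we do not know whether its dependence on m can be removed. Theorem 4 gives the leading factor 1 suggested in [1] for all bin packing instances, but it gives the additive term 1 only in the range stated in part (b).
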